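\documentclass[pre,onecolumn]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Ott-Antonsen reduction of the unitary Kuramoto model\\ for arbitrary frequencies and all times}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the matrix Kuramoto model of Novaes and de Aguiar, the oscillators are the eigenvalues of one $N\times N$ unitary matrix. The Ott-Antonsen ansatz had been derived for it only for identical frequencies, at the level of ensembles. We prove a frequency-resolved form of the ansatz for single trajectories, finite $N$ and arbitrary frequencies, in all three symmetry classes. The error is bounded by an exact constant of motion, so that with overwhelming probability it stays $O(N^{-1/2}\log N)$ forever. This rate is optimal up to the logarithm. For coupling and frequency matrices that do not commute, the reduction holds for times $t\ll N/\log N$. As applications, we prove that the transition for Lorentzian frequencies occurs at $K_c=2\Delta$ and, for large $N$, that a tridiagonal coupling leads to the banded state previously seen in simulations.
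\end{abstract}

\maketitle

\section{Introduction}

Populations of cells, insects and electronic circuits can adopt a common rhythm even though their members have different periods. The standard description of this effect is the Kuramoto model \cite{kuramoto},
\be \dot\theta_j=\omega_j+K\im(Ze^{-i\theta_j}),\qquad Z=re^{i\psi}=\frac1N\sum_{k=1}^Ne^{i\theta_k},\ee
with natural frequencies $\omega_j$, coupling $K$ and order parameter $Z$.

Ott and Antonsen (OA) found an invariant family of states of the infinite system \cite{ott}. In these states, the oscillators of frequency $\omega$ are distributed according to a Poisson kernel whose center $y(\omega,t)$ obeys a Riccati equation,
\be\label{oa} \rho_y(\theta)=\frac1{2\pi}\frac{1-|y|^2}{|1-\bar ye^{i\theta}|^2},\qquad \dot y=i\omega y+\frac K2(Z-\bar Zy^2).\ee
The moments $Z_n=\frac1N\sum_ke^{in\theta_k}$ are then frequency averages of $y^n$. For identical or Lorentzian frequencies this reduces to $Z_n=Z^n$.

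The origin of the ansatz is an action of the M\"obius group \cite{watanabe,pikovsky,marvel}, which extends to populations of matrices \cite{lohe,olshanetsky}. The sense in which the OA states attract others in the infinite system is discussed in \cite{dietert,engelbrecht}. Finite systems are harder to control, because the usual error estimates grow exponentially with time. Estimates uniform in time were recently obtained for identical oscillators on the unstable manifold of the incoherent state \cite{kuehn}, and for synchronizing populations on a sphere \cite{chen}.

Novaes and de Aguiar \cite{novaes} replaced the $N$ phases by the spectrum of a single unitary matrix $U$, initially random. For identical frequencies they derived the ansatz from the fact that linear fractional transformations carry Haar measure into Poisson kernels. Their argument treats the transformation as independent of $U(0)$. At finite $N$ it is not, since it is generated by the fluctuations of the trace of $U$. For distinct frequencies they gave numerical evidence. They also observed that a tridiagonal coupling drives $U$ to a banded matrix, and left the proof as a challenge.

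In this paper we prove the reduction for individual trajectories of that model, with no assumption on the frequencies or on the long-time behavior. For scalar or diagonal coupling, the result is that with probability at least $1-N^{-N}$
\be\label{headline} \sup_{t}\Big|\frac1N\Tr U(t)^n-\frac1N\sum_{j=1}^Ny_j(t)^n\Big|\le Cn\frac{\log N}{\sqrt N}\qquad\text{for all }n\ge1.\ee
Here $C$ is an absolute constant, and the $y_j$ are the OA variables, started at zero and driven by the true order parameter.

Section \ref{2} recalls the model. In Section \ref{3} we find a constant of motion that bounds the error of the ansatz. In Section \ref{4} we estimate it, which proves (\ref{headline}), and extend the result to general coupling matrices. Section \ref{5} treats Lorentzian frequencies and Section \ref{6} the banded state.

\section{Matrix evolution and linear fractional transformations}\label{2}

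We write $\tr=\frac1N\Tr$ and $\|\cdot\|$ for the operator norm, and take $N\ge3$. The three models of \cite{novaes} have the form
\be\label{model} \dot U=i(1-\sigma)\Omega U+i\sigma U\Omega+\frac12\left(ZK-\bar ZUK^\dagger U\right),\qquad Z=\tr U,\ee
with $\Omega$ Hermitian. In the unitary class, $\sigma=0$ and $U_0=U(0)$ is Haar distributed in $\mathcal U(N)$. In the orthogonal class, $\sigma=0$, the matrices $i\Omega$ and $K$ are real, and $U_0$ is Haar distributed in $SO(N)$. In the symmetric class, $\sigma=1/2$, the matrices $\Omega$ and $K$ are symmetric, and $U_0$ is drawn from the Circular Orthogonal Ensemble (COE).

Fix a trajectory and regard its $Z(t)$ as a given function. Then (\ref{model}) is a Riccati equation, which can be solved from any initial matrix $X$ with $\|X\|\le1$. The solution is
\be g_t(X)=(G_{11}X+G_{12})Q(X)^{-1},\qquad Q(X)=G_{21}X+G_{22},\ee
where the $G_{ij}$ are the blocks of the $2N\times2N$ matrix defined by
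\be\label{G} \dot G=LG,\qquad G(0)=1,\qquad L=\begin{pmatrix}i(1-\sigma)\Omega&ZK/2\\ \bar ZK^\dagger/2&-i\sigma\Omega\end{pmatrix}.\ee
The matrix $G$ preserves the Hermitian form ${\rm diag}(1,-1)$. Applying it to a vector $(Xv,v)$ gives $|(G_{11}X+G_{12})v|\le|Q(X)v|$. Hence $Q(X)$ is invertible, with
\be\label{Qinv} \|Q(X)^{-1}\|\le\sqrt2\,\|G^{-1}\|.\ee
The same invariance gives the classical identity \cite{hua}
\be\label{hua} 1-g_t(A)^\dagger g_t(X)=\big(Q(A)^\dagger\big)^{-1}(1-A^\dagger X)\,Q(X)^{-1}.\ee
In particular, $g_t$ is a bijection of the open ball $\mathcal B=\{X:\|X\|<1\}$. In the symmetric class it commutes with transposition.

We have $U(t)=g_t(U_0)$. Following \cite{novaes}, we call $Y(t)=g_t(0)\in\mathcal B$ the centroid. If $\Omega$ and $K$ are diagonal then so is $Y$, and its entries are the OA variables,
\be\label{yj} \dot y_j=i\omega_jy_j+\frac12\left(K_jZ-\bar K_j\bar Zy_j^2\right),\qquad y_j(0)=0.\ee

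\section{Ott-Antonsen ansatz and a constant of motion}\label{3}

Let $\mu_t$ be the empirical distribution of the eigenphases of $U(t)$, whose moments are $Z_n=\tr U^n$. Let $\rho_Y=\frac1N\sum_j\rho_{y_j}$ be the mixture of Poisson kernels centered at the eigenvalues of $Y$, whose moments are $\tr Y^n$. The ansatz is the statement $\mu_t\approx\rho_{Y(t)}$. It includes the relation $Z\approx\tr Y$, which closes the equation for $Y$.

The closure cannot be exact, because $Z=\tr Y$ and $Y(0)=0$ would force $Y\equiv0$. We measure its error by
\be d(\mu,\nu)=\sup_I|\mu(I)-\nu(I)|,\ee
where $I$ runs over the arcs of the circle.

For $A\in\mathcal B$ define
\be h_t(A)=\frac1\pi\im\tr\left[\log(1-A^\dagger U(t))-\log(1-A^\dagger Y(t))\right],\ee
with the logarithms given by their power series. At $t=0$ the second term vanishes. For a test matrix with $\|A\|\le1$, put
\be \delta_A(t)=\osc_{|z|<1}h_t(zA),\ee
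where $\osc$ means supremum minus infimum. Expanding the logarithms,
\be\label{series} h_t(zA)=-\frac1\pi\im\sum_{n\ge1}\frac{\bar z^n}{n}\left[\tr(A^\dagger U)^n-\tr(A^\dagger Y)^n\right].\ee
After subtraction of a constant, this function is bounded by $\delta_A/2$. Taking its Fourier coefficients and using $\int_0^{2\pi}|\cos\theta|d\theta=4$, we get
\be\label{moments} \left|\tr(A^\dagger U)^n-\tr(A^\dagger Y)^n\right|\le2n\,\delta_A(t).\ee
For $A=1$, the angular derivative of (\ref{series}) is the Poisson integral of $\mu_t-\rho_Y$. So $h_t(z1)$ is, up to a constant, the harmonic extension of the distribution function of $\mu_t-\rho_Y$. The two have the same oscillation, and therefore
\be\label{kuiper} \delta_1(t)=d(\mu_t,\rho_{Y(t)}).\ee

The key observation is that $h_t$ is simply transported by the flow. Take determinants in (\ref{hua}), with $X=U_0$ and with $X=0$, and divide:
\be \frac{\det(1-g_t(A)^\dagger U(t))}{\det(1-g_t(A)^\dagger Y(t))}=\det(1-A^\dagger U_0)\,\frac{\det Q(0)}{\det Q(U_0)}.\ee
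The last factor does not depend on $A$. Since $\mathcal B$ is connected, the continuous function $h_t(g_t(A))-h_0(A)$ is constant. The constant is fixed by $h_t(0)=0$, so
\be\label{transport} h_t(A)=h_0\big(g_t^{-1}(A)\big)-h_0\big(g_t^{-1}(0)\big).\ee
This is a form of the invariance of the Maslov cocycle \cite{clerc}. It holds for each trajectory, however $g_t$ depends on $U_0$.

Let $\mathcal A$ be the complex span of $M$ mutually orthogonal projections that add up to the identity. The main example is the set of all diagonal matrices, for which $M=N$.

\begin{theorem}\label{t1}
If $\Omega,K\in\mathcal A$, then for every initial condition
\be \mathcal D=\osc_{A\in\mathcal A\cap\mathcal B}h_t(A)\ee
is independent of $t$, and depends only on $U_0$ and $\mathcal A$. For all $t$ and $n\ge1$,
\be d(\mu_t,\rho_{Y(t)})\le\mathcal D,\qquad |Z_n(t)-\tr Y(t)^n|\le2n\mathcal D.\ee
\end{theorem}

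Indeed, the blocks of $L$ lie in the algebra $\mathcal A$, and hence so do those of $G$ and $G^{-1}$. Thus $g_t$ permutes $\mathcal A\cap\mathcal B$, and (\ref{transport}) shows that $\mathcal D$ is conserved. Clearly $\delta_A(t)\le\mathcal D$ for every test matrix $A\in\mathcal A$, so the bounds follow from (\ref{moments}) and (\ref{kuiper}).

\section{Arbitrary natural frequencies}\label{4}

We now show that the error is small for random initial conditions. In this Section $C$ and $c$ denote positive absolute constants, which may change from line to line. In the symmetric class, all test matrices and projections are taken symmetric.

\begin{theorem}\label{t2}
In each of the three classes, for every $m\ge m_0$, the bound
\be\label{main} \delta_A(t)\le C\sqrt m\,\frac{\log N}N\ee
holds with probability at least $1-N^{-m}$ in each of the following situations.

(i) Simultaneously for all $t$, all $\Omega,K\in\mathcal A$ and all test matrices $A\in\mathcal A$, with $m_0=M$.

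(ii) Simultaneously for all $t$, for fixed $\Omega$, $K$ and $A$, if $\Omega$ is a multiple of the identity, or if $\sigma=0$ and $\Omega$ commutes with $KK^\dagger$. Here $m_0\le N$ is the number of joint eigenspaces of $\Omega$ and $KK^\dagger$.

(iii) Simultaneously for $0\le t\le T$, for any fixed $\Omega$, $K$ and $A$, with $m_0=(\Lambda T+\log N)^2$ and $\Lambda=\|\Omega\|+\|K\|$.
\end{theorem}

Case (i) with $m=M=N$ gives (\ref{headline}). The strategy is to play the strong concentration of $U_0$ against the small dimension of the set visited by $g_t^{-1}(zA)$. A similar comparison yields uniform asymptotic freeness in \cite{jekel}.

\subsection{A fixed matrix}

For a fixed $B\in\mathcal B$, let $\Phi=\pi Nh_0(B)=\im\Tr\log(1-B^\dagger U_0)$. We claim that
\be\label{mgf} \mathbb E\,e^{s\Phi}\le\exp\left[C(|s|+s^2)\log N\right]\qquad\text{for all real }s.\ee

In the unitary and orthogonal classes we adapt the recursion of \cite{bourgade}. Write $U_0=R\,{\rm diag}(1,U')$, where $R$ depends only on the first column $u$ of $U_0$, and $U'$ is an independent Haar matrix of size $N-1$. In block form,
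\be B^\dagger R=\begin{pmatrix}\gamma&p\\q&F\end{pmatrix},\qquad \det(1-B^\dagger U_0)=(1-\gamma)\det(1-B'^\dagger U'),\qquad B'^\dagger=F+\frac{qp}{1-\gamma}.\ee
With $\xi=pv/(1-\gamma)$, the matrix $B^\dagger R$ sends $(\xi,v)$ to $(\xi,B'^\dagger v)$, so $\|B'\|\le\|B\|$. The logarithms of the determinants add without ambiguity, by continuity from $B=0$. Iterating,
\be \Phi=\sum_{k=1}^N\im\log(1-\gamma_k).\ee
Conditionally on the earlier steps, $\gamma_k=b^\dagger u$, where $|b|<1$ and $u$ is uniform on the unit sphere of $\mathbb C^k$ or $\mathbb R^k$. The only exception is the term $k=1$ for $SO(N)$, which is at most $\pi/2$ in modulus.

Now $|\im\log(1-\gamma)|\le\frac\pi2|\gamma|$. By the symmetry $u\to-u$, the conditional mean of the $k$th term equals that of $\frac12\im\log(1-\gamma_k^2)$, so its modulus is at most $\pi/(4k)$. The standard estimate for spherical caps gives $\mathbb P(|\gamma_k|>x)\le4e^{-kx^2/4}$. The $k$th term therefore has conditional moment generating function at most $e^{C(|s|+s^2)/k}$. The product over $k$ is (\ref{mgf}).

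In the symmetric class we use the formula of Keating and Snaith \cite{keating} for the COE,
\be\label{ks} \mathbb E\,e^{s\im\Tr\log(1-U_0)}=\prod_{j=0}^{N-1}\frac{\Gamma(1+j/2)^2}{|\Gamma(1+j/2+is/2)|^2}\le e^{Cs^2\log N}.\ee
The inequality follows from $\Gamma(x)^2/|\Gamma(x+iy)|^2=\prod_{l\ge0}[1+y^2/(x+l)^2]\le e^{2y^2/x}$, valid for $x\ge1$.

Take a Takagi factorization $B^\dagger=R\Sigma R^T$, with $R$ unitary and $\Sigma\ge0$ diagonal, and set $X(\zeta)=R(\zeta+\Sigma)(1+\zeta\Sigma)^{-1}R^T$. The function $\im\Tr\log(1-X(\zeta)U_0)$ is bounded and harmonic for $|\zeta|<1$, and equals $\Phi$ at $\zeta=0$. So $\Phi$ is its average over the unit circle. On that circle $X(\zeta)$ is symmetric and unitary, so the spectrum of $X(\zeta)U_0$ has the COE distribution. Jensen's inequality and (\ref{ks}) now give (\ref{mgf}).

By Markov's inequality, in all three classes,
\be\label{tail} \mathbb P\left(|h_0(B)|>x\,\frac{\log N}{N}\right)\le2N^{-cx^2}\qquad\text{for }x\ge C.\ee

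\subsection{A family of matrices}

Suppose a deterministic set $\mathcal S\subset\mathcal B$ can be covered by $N^m$ sets of diameter at most $3N^{-3}$, where $m\ge1$. We claim that, with probability at least $1-N^{-m}$,
\be\label{net} \sup_{B\in\mathcal S}|h_0(B)|\le C\sqrt m\,\frac{\log N}N.\ee

The difficulty is that $h_0$ is not uniformly continuous near the boundary of $\mathcal B$. However, the function $\phi(\theta)=h_0(e^{-i\theta}B)$ satisfies $|\phi|\le1/2$ and $\phi'\le1/(2\pi)$, because $\re[w/(1-w)]\ge-1/2$ for $|w|<1$. Hence $\phi\le\phi(0)+1/N$ on $[0,2/N]$, and $\phi\ge\phi(0)-1/N$ on $[-2/N,0]$.

Let $z_\pm=(1-N^{-2})e^{\pm i/N}$. The values $h_0(z_\pm B)$ are Poisson averages of $\phi$, and all but $O(1/N)$ of their weight lies on the respective interval. Therefore
\be h_0(z_-B)-C/N\le h_0(B)\le h_0(z_+B)+C/N.\ee
The functions $B\mapsto h_0(z_\pm B)$ have Lipschitz constant at most $N^2$, so they vary by $O(1/N)$ on each covering set. Choose one point $B$ of $\mathcal S$ in each set and apply (\ref{tail}) to $z_\pm B$, with $x=C\sqrt m$. A union bound proves (\ref{net}).

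The set $\mathcal A\cap\mathcal B$ is a product of $M$ discs, so it has a covering of size $N^{CM}$. Together with Theorem \ref{t1}, this proves case (i).

\subsection{General coupling matrices}

For the other two cases, let $\mathcal S$ consist of all matrices $g_t^{-1}(zA)$, where $|z|<1$, $t$ runs over the allowed times and $U_0$ runs over \emph{all} initial conditions. This set is deterministic. By (\ref{transport}) and (\ref{net}), it is enough to cover it by $N^{Cm_0}$ sets of diameter at most $3N^{-3}$.

We use Warren's theorem \cite{warren}: $s$ real polynomials of degree at most $l$ in $k$ variables take at most $(Cls)^k$ sign patterns, zero signs included. Consider a $2N\times2N$ matrix whose entries are polynomials of degree at most $q$ in $k$ real parameters, and apply the associated linear fractional transformation to $zA$. By Cramer's rule, the real and imaginary parts of the entries of the image are ratios of polynomials of degree at most $2N(q+1)$ in $k+2$ variables. Their common denominator $|\det Q|^2$ is positive where the image is defined.

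Compare each of these $2N^2$ functions with a grid of spacing $N^{-4}/2$ in $[-2,2]$. This involves the signs of $O(N^6)$ polynomials, and two images with the same signs differ by at most $N^{-3}$ in norm. So the images of norm at most $2$ are covered by
\be\label{warren} (CqN^7)^{k+2}\ee
sets of diameter at most $N^{-3}$.

In case (ii), write $K=(KK^\dagger)^{1/2}W$ with $W$ unitary. Conjugation by ${\rm diag}(1,W)$ turns every block of $L$ into a multiple of $\Omega$ or of $(KK^\dagger)^{1/2}$. These two matrices generate an algebra of complex dimension $m_0$. Hence $G^{-1}$ always lies in a fixed linear space of real dimension $8m_0$, and (\ref{warren}) with $q=1$ and $k=8m_0$ gives the covering.

In case (iii), rescale time so that $\Lambda=1$, and replace $T$ by $T+\log N$. We may assume $T\le N$, since $\delta_A\le2$ always. Regard $U$ and $U^\dagger$ as independent unknowns in (\ref{model}). They solve a polynomial system whose vector field is bounded by an absolute constant when both have norm at most $2$. By Picard iteration, $Z(t)$ extends holomorphically to a strip $|\im t|<c$, where $|Z|\le2$.

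Bernstein's theorem \cite{trefethen} says that a function holomorphic and bounded by $1$ inside the ellipse with foci $\pm1$ and semiaxis sum $\varrho$ is, on $[-1,1]$, within $2\varrho^{-n}/(\varrho-1)$ of a polynomial of degree $n$. So for each $t\le T$, the function $u\mapsto Z(tu)$ on $[0,1]$ is within $CTe^{-cn/T}$ of such a polynomial.

Take $n=\lceil C_1T^2\rceil$, insert this polynomial into the Dyson series for $G(t)^{-1}$, and truncate the series at order $\lceil C_1T\rceil$. Since $\|L\|\le1$, the total error is at most $e^{-C_2T}$, where $C_2$ is as large as we wish if $C_1$ is large. By (\ref{Qinv}) and $\|G^{\pm1}\|\le e^T$, the image of $zA$ changes by at most $Ce^{(1-C_2)T}\le N^{-3}$.

The truncated series is a fixed polynomial of degree $O(T)$ in $O(T^2)$ real parameters, namely $t$ and the coefficients of the approximation to $Z$. So (\ref{warren}) gives a covering of size $N^{CT^2}$. This completes the proof of Theorem \ref{t2}.

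\subsection{Sharpness and examples}

The power of $N$ in (\ref{headline}) cannot be improved. In the unitary class, take $K=0$ and $N$ rationally independent frequencies. Then $Y=0$ and $\sup_t|Z|=\frac1N\sum_j|(U_0)_{jj}|$, whose mean is asymptotic to $\sqrt{\pi/(4N)}$. For $M=1$ the logarithm is also needed, since then $\mathcal D=d(\mu_0,\rho_0)$, which is of order $\log N/N$ \cite{meckes2}.

The same example with a diagonal $U_0$ has $\sup_t|Z|=1$. Thus (\ref{headline}) is false for the ordinary Kuramoto model, whatever the initial phases.

The orthogonal model simulated in \cite{novaes} has $i\Omega=\omega J$ and $K=a+bJ$, with $J$ real, antisymmetric and $J^2=-1$. This is case (i) with $M=2$. With $k=a+ib$, its spectrum stays for all times within $O(\log N/N)$ of $\frac12(\rho_y+\rho_{\bar y})$, where
\be \dot y=i\omega y+\tfrac12(k-\bar ky^2)\re y+O\left(|k|\log N/N\right).\ee

\section{Lorentzian natural frequencies}\label{5}

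Consider the unitary class with a scalar coupling $K>0$. Let $\chi$ be the largest difference, over all intervals, between the empirical distribution of the $\omega_j$ and the centered Lorentzian of half width $\Delta$. We assume $\chi\le N^{-\alpha}$ for some $0<\alpha\le1$. Frequencies placed at the quantiles have $\alpha=1$. Independent samples satisfy the assumption for any $\alpha<1/2$, with probability tending to one. Constants may now depend on $K$, $\Delta$ and $\alpha$.

\begin{theorem}\label{t3}
With probability at least $1-N^{-N}$, for all $t\ge0$ and $n\ge1$,
\be\label{lor} |Z_n(t)-Z(t)^n|\le4n\,\epsilon(t),\qquad \epsilon(t)=C\frac{\log N}{\sqrt N}+C\sqrt{\chi(1+t)}.\ee
Moreover, there is a constant $C_0$ such that, if $T_N\ge C_0\log N$ and $\chi T_N\to0$, then in probability
\be\label{transition} \sup_{C_0\log N\le t\le T_N}\left|\,|Z(t)|^2-\max\left(0,1-\frac{2\Delta}K\right)\right|\to0.\ee
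\end{theorem}

Let $y(\omega,t)$ solve (\ref{oa}), with the true $Z$ and $y(\omega,0)=0$. For $\im\omega\ge0$ it cannot leave the unit disc, so it is a bounded holomorphic function of $\omega$. The Lorentzian average of $y^n$ is therefore $a^n$, where $a(t)=y(i\Delta,t)$, and the Lorentzian average of $\rho_y$ is $\rho_a$. This step is the one in \cite{ott}. What remains is to compare that average with $\rho_Y$.

For real $\omega$, the measure $\rho_{y(\omega,t)}$ is the distribution of the solution of $\dot\theta=\omega+K\im(Ze^{-i\theta})$ with $\theta(0)$ uniform. For fixed $\theta(0)$, the solution $\theta(t)$ increases with $\omega$, and $|\theta(t)-\theta(0)-\omega t|\le Kt$. So the frequencies in $[-\ell,\ell]$ for which $\theta(t)$ falls in a given arc form at most $(\ell+K)t/\pi+2$ intervals.

Each interval contributes an error of at most $\chi$, and the frequencies outside $[-\ell,\ell]$ contribute at most $\chi+C/\ell$. Choosing $\ell=[\chi(1+t)]^{-1/2}$ and averaging over $\theta(0)$ gives $d(\rho_Y,\rho_a)\le C\sqrt{\chi(1+t)}$. By Theorem \ref{t2}(i), $d(\mu_t,\rho_a)\le\epsilon(t)$. Hence $|Z_n-a^n|\le2n\epsilon$, which implies (\ref{lor}). The case $n=1$, inserted in the equation for $a$, gives
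\be\label{amod} \frac{d|a|}{dt}=\lambda|a|-\frac K2|a|^3+O(\epsilon),\qquad\lambda=\frac K2-\Delta.\ee
If $\lambda\le0$, then $|a|\le C\epsilon(T_N)^{1/3}$ up to time $T_N$, and (\ref{transition}) follows.

If $\lambda>0$, we must show that the system leaves the incoherent state. Put $\beta=\alpha/4$ and $T_0=(2/\lambda)\log N$, and suppose that $|Z|\le N^{-\beta}$ on $[0,T_0]$. With $\xi(t)=\tr(e^{i\Omega t}U_0)$, variation of constants gives
\be Z(t)=\xi(t)+\frac K2\int_0^t\left[Z(s)\tr e^{i\Omega(t-s)}-\bar Z(s)\tr\big(e^{i\Omega(t-s)}U(s)^2\big)\right]ds.\ee

The interval count, with $K=0$ and $\theta(0)=0$, shows that $|\tr e^{i\Omega u}-e^{-\Delta u}|\le C\sqrt{\chi(1+u)}$. For the second trace we use the identity
\be\label{polar} \tr(UBU)=\tr\left(\tfrac{1+B}2U\right)^2-\tr\left(\tfrac{1-B}2U\right)^2.\ee
With (\ref{moments}), it bounds that trace by $\|Y\|^2+8\mathcal D$, and here $\|Y\|\le KT_0N^{-\beta}$. For large $N$ both errors are below $N^{-\beta}$. Consequently $Z=\xi+f+b$ on $[0,T_0]$, where
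\be b(t)=\frac K2\int_0^te^{-\Delta(t-s)}Z(s)ds,\qquad |f(t)|\le KN^{-\beta}\int_0^t|Z(s)|ds.\ee
Since $\dot b=\lambda b+\frac K2(\xi+f)$, we have
\be\label{b} e^{-\lambda t}b(t)=\frac K2\int_0^te^{-\lambda s}(\xi+f)\,ds.\ee

In the norm $\|f\|_*=\int_0^{T_0}e^{-\lambda t}|f|dt$, these relations give
\be \|f\|_*\le CN^{-\beta}\|Z\|_*,\qquad \|Z\|_*\le C\log N\,(\|\xi\|_*+\|f\|_*),\ee
so $\|f\|_*\le N^{-\beta/2}\|\xi\|_*$ for large $N$. Because $\mathbb E|\xi(t)|^2=N^{-2}$, we have $\|\xi\|_*\le N^{-1+\beta/4}$ with probability tending to one. Then (\ref{b}) becomes
\be N^{-2}b(T_0)=\frac K{2N}\Tr\left[(\lambda-i\Omega)^{-1}U_0\right]+O(N^{-1-\beta/4}).\ee

For any fixed $B$ with $\tr BB^\dagger=1$, the variable $\re\Tr(BU_0)$ is within $O(1/N)$, in total variation, of a centered Gaussian of variance $1/2$ \cite{meckes1}. Since $\tr(\lambda^2+\Omega^2)^{-1}$ has a positive limit, we get $|b(T_0)|\ge\sqrt N$ outside an event of vanishing probability. This contradicts $|b|\le K/(2\Delta)$.

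So, with probability tending to one, $|Z|$ exceeds $N^{-\beta}$ before time $T_0$, and at that moment $|a|\ge N^{-\beta}/2$. On logarithmic time scales $\epsilon=o(N^{-\beta})$. By (\ref{amod}), $|a|$ then grows at rate at least $\lambda/2$ until it reaches a positive constant. From there until $T_N$, equation (\ref{amod}) is an $o(1)$ perturbation of a scalar equation with attracting fixed point $\sqrt{2\lambda/K}$. This proves (\ref{transition}), with $C_0=4/\lambda$.

\section{Matrix coupling and the banded state}\label{6}

We now take the unitary class with $\Omega=0$. Let $K=WP$ be the polar decomposition of a real coupling matrix, with $W$ orthogonal and $P$ positive.

\begin{theorem}\label{t4}
For each $\kappa>0$ there are $c>0$ and $N_0$ with the following property. Suppose that $N\ge N_0$, that $K$ is real with $K+K^T\ge2\kappa$, and that its singular values lie in $[\frac13+\kappa,1]$. Then, with probability at least $1-e^{-cN^2/\log N}$, the matrix $U(t)$ converges exponentially to $e^{i\phi}W$ for some phase $\phi$.
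\end{theorem}

The coupling of \cite{novaes} is $K=1+J$, where $J$ now has entries $1$ just above the diagonal and $-1$ just below it. Its singular values lie in $[1,\sqrt5]$, so the theorem applies with $\kappa=1/10$ after rescaling time. This $K$ is normal, so the limiting eigenvalues are $e^{i\phi}k_j/|k_j|$ with $k_j=1+2i\cos\frac{\pi j}{N+1}$, as observed there.

Furthermore, $W=F(J/2i)$ with $F(x)=(1+2ix)/\sqrt{1+4x^2}$, which is singular only at $x=\pm i/2$. A polynomial of degree $n$ in $J$ has bandwidth $n$. As in \cite{benzi}, Bernstein's theorem then gives
\be |W_{jk}|\le C_\varrho\,\varrho^{-|j-k|}\qquad\text{for every }1<\varrho<\frac{1+\sqrt5}2,\ee
uniformly in $N$. This is the observed band.

In the proof, constants depend only on $\kappa$. We fix a small $\eta>0$ and then a much smaller $\epsilon>0$. Derivatives of norms and maxima are right derivatives.

\subsection{Reduced dynamics}

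Let $v_j$ be real orthonormal eigenvectors of $P$, with eigenvalues $s_j$. The centroid is $Y=W\sum_jy_jv_jv_j^T$, where $\dot y_j=\frac{s_j}2(Z-\bar Zy_j^2)$. Also
\be \dot Z=\tfrac12\left[Z\tr K-\bar Z\tr(UK^TU)\right],\ee
so $|\dot Z|\le|Z|$. Almost surely $Z(0)\ne0$, and then $Z=re^{i\psi}$ never vanishes and $|\dot\psi|\le1$. In the rotating variables $w_j=e^{-i\psi}y_j$ and $V=e^{-i\psi}W^TU$,
\be\label{wV} \dot w_j=\frac{s_jr}2(1-w_j^2)-i\dot\psi w_j,\qquad \dot V=\frac r2(P-VPV)-i\dot\psi V.\ee

Write $\langle f\rangle=\frac1N\sum_j(v_j^TKv_j)f_j$. The weights $v_j^TKv_j$ lie in $[\kappa,1]$. We have $\tr Y=\langle y/s\rangle$, $\tr(YK^TY)=\langle y^2\rangle$ and $\tr W=\langle1/s\rangle$. Apply Theorem \ref{t2}(ii) to $A=1$, $W$ and $(1\pm K)/2$, with $m=c\epsilon^2N^2/\log^2N$, and use (\ref{moments}) and (\ref{polar}). With the stated probability, for all $t$,
\be\label{closure} r=\langle w/s\rangle+O(\epsilon),\qquad \frac{\dot r}r+i\dot\psi=\frac12\langle1-w^2\rangle+O(\epsilon),\qquad \tr V=\frac1N\sum_jw_j+O(\epsilon).\ee
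We work on this event.

Let $p=\max_j|w_j|$, and let $t_1$ be the first time at which $p=1/2$. Before $t_1$ we have $\dot r/r\ge\kappa/4$, so $t_1$ is finite. Since $\dot p\le r/2$ and $p(0)=0$, it follows that $p\le2r/\kappa$ on $[0,t_1]$. Hence $r(t_1)\ge\kappa/4$ and $\int_0^{t_1}p\,dt\le8/\kappa^2$.

For $q=\max_j|\im w_j|$, equations (\ref{wV}) and (\ref{closure}) give $|\dot\psi|\le q+C\epsilon$ and $\dot q\le p(2q+C\epsilon)$. By Gronwall's inequality, $|\dot\psi|\le C_\tau\epsilon$ on $[0,t_1+\tau]$ for each fixed $\tau$.

On $[t_1,t_1+\tau]$ we have $\dot r/r\ge-C\epsilon$, so $r\ge\kappa/8$ if $\epsilon$ is small. On this interval $w_j(t)$ is within $C_\tau\epsilon$ of
\be \tanh\left({\rm artanh}\,w_j(t_1)+\frac{s_j}2\int_{t_1}^tr\,dt'\right).\ee
Choosing first $\tau$ large and then $\epsilon$ small, we obtain $|1-w_j|\le\eta$ for all $j$ at time $t_2=t_1+\tau$.

To see that the $w_j$ stay near $1$, use the exact relation
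\be\label{lyap} \frac d{dt}|1-w_j|^2=-s_jr(1+\re w_j)|1-w_j|^2-2\dot\psi\im w_j,\ee
and let $E=\langle|1-w|^2/s\rangle$. As long as all $|1-w_j|\le1/2$, the first relation in (\ref{closure}) gives $r\ge\kappa/4$ and $\im\langle w/s\rangle=O(\epsilon)$. Therefore
\be\label{E} \dot E\le-cE+C\epsilon,\qquad|\dot\psi|\le\sqrt E+C\epsilon,\qquad \frac d{dt}|1-w_j|\le-c|1-w_j|+|\dot\psi|.\ee
For $\epsilon\le\eta^2$ these imply $E=O(\eta^2)$ and $|1-w_j|=O(\eta)$. So the condition $|1-w_j|\le1/2$ never fails. For all $t\ge t_2$,
\be\label{late} r\ge\kappa/4,\qquad r=\tr W+O(\eta),\qquad\dot\psi=O(\eta),\qquad\tr V=1+O(\eta).\ee

\subsection{Convergence of the matrix}

The eigenphases $\vartheta$ of $V$ and their unit eigenvectors $u$ can be chosen analytic in $t$ \cite{kato}. By (\ref{wV}),
\be \dot\vartheta=-r\,(u^\dagger Pu)\sin\vartheta-\dot\psi.\ee
So each eigenvalue either stays forever within $O(\eta)$ of $-1$, or is eventually trapped within $O(\eta)$ of $+1$. There is thus an integer $n\ge t_2$ such that, for $t\ge n$,
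\be\label{S} V=S+O(\eta),\qquad S=\Pi_+-\Pi_-,\qquad\tr\Pi_-=O(\eta),\ee
where $\Pi_\pm(t)$ are the spectral projections of the two clusters.

Suppose that $\Pi_-=0$. The matrix $w=\sum_jw_jv_jv_j^T$ solves the same equation as $V$, so $F=V-w$ obeys
\be \dot F=-\frac r2(VPF+FPw)-i\dot\psi F=-\frac r2(PF+FP)+O(\eta\|F\|).\ee
Hence $F$ decays exponentially. The errors in (\ref{closure}) are also bounded by $C\|F\|$, so (\ref{E}) holds with $\|F\|$ in place of $\epsilon$. Then $E$, $\dot\psi$ and $1-w_j$ decay exponentially, and $U=e^{i\psi}WV\to e^{i\phi}W$.

\subsection{Antipodal eigenvalues}

It remains to show that $\Pi_-\ne0$ has probability zero. Let $\mathcal F_n$ be the set of states, at time $n$, of the trajectories that satisfy (\ref{late}) and (\ref{S}) for all $t\ge n$ with $\Pi_-\ne0$. We show that near each of its points, $\mathcal F_n$ avoids an open cone.

Take two such trajectories $U$ and $U'$, and set $D=e^{-i\psi}W^T(U'-U)$ and $\zeta=\tr(WD)$. While $\|D\|\le\sqrt\eta$, subtracting their equations gives
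\be \dot D=-\frac r2(SPD+DPS)+\frac12(\zeta P-\bar\zeta SPS)+O(e),\qquad e=\sqrt\eta\,\|D\|.\ee

Differentiating the contour integral for $\Pi_\pm$, and using (\ref{wV}), gives $\dot S=\frac r2(P-SPS)+O(\eta)$. We pass to the moving unitary frame generated by $\frac12\dot SS=\frac r4(PS-SP)+O(\eta)$, in which $S$ is constant \cite{kato}. Denote blocks by $D_{+-}=\Pi_+D\Pi_-$, and so on. In this frame both $SP$ and $PS$ are replaced by $\frac12(SP+PS)=P_{++}-P_{--}$, so that
\begin{align}
\dot D_{++}&=-\tfrac r2(P_{++}D_{++}+D_{++}P_{++})+i(\im\zeta)P_{++}+O(e),\label{pp}\\
\dot D_{+-}&=-\tfrac r2(P_{++}D_{+-}-D_{+-}P_{--})+O(|\zeta|+e),\\
\dot D_{--}&=\tfrac r2(P_{--}D_{--}+D_{--}P_{--})+O(|\zeta|+e).
\end{align}

Unitarity of $V+D$ gives $SD+D^\dagger S=O(e)$. Thus $D_{-+}=(D_{+-})^\dagger+O(e)$ and $D_{++}=iH+O(e)$, where $H=(D_{++}-D_{++}^\dagger)/2i$. It follows that $\|D\|$ is comparable to the sum of
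\be x_+=\|H\|,\qquad x_0=\|D_{+-}\|,\qquad x_-=\|D_{--}\|.\ee
The blocks involving $\Pi_-$ have rank $O(\eta N)$, so $\zeta=i\tr(WH)+O(e)$.

If $Wu=\lambda u$, then $u^\dagger Ku=\lambda\,u^\dagger Pu$, so $\re\lambda>0$. Hence $W+W^T$ is positive, and
\be |\im\zeta|\le x_+\tr W+O(e)=rx_++O(e).\ee
Evaluate (\ref{pp}) on a unit eigenvector $u$ of $H$ with eigenvalue $\pm x_+$. This gives
\be \pm u^\dagger\dot Hu=(u^\dagger Pu)(-rx_+\pm\im\zeta)+O(e)\le Ce.\ee
In the other two blocks we use $\frac13+\kappa\le P\le1$. Altogether,
\be\label{cone} \dot x_+\le Ce,\qquad\dot x_0\le\frac r3x_0+C(x_++e),\qquad\dot x_-\ge r\left(\frac13+\kappa\right)x_--C(x_++e).\ee

Consider the cone $x_+<\gamma x_-$, $x_0<x_-$, on whose closure $e\le C\sqrt\eta\,x_-$. Choose $\gamma\le1/2$ small in terms of $\kappa$, and $\eta$ small in terms of $\gamma$. Then (\ref{cone}) gives $\dot x_+<\gamma\dot x_-$ and $\dot x_0<\dot x_-$ on the two respective faces, and $\dot x_-\ge cx_-$ throughout. So if $D(n)$ is small and lies in the cone, $D$ stays in the cone and grows until $\|D\|=\sqrt\eta$. At that time $x_-\ge c\sqrt\eta$.

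On the other hand, $V+D=e^{i(\psi'-\psi)}V'$, and both $V^2$ and $V'^2$ equal $1+O(\eta)$. Squaring shows that $SD+DS$ is a multiple of the identity, up to $O(\eta)$. Its diagonal blocks are $2D_{++}$ and $-2D_{--}$, so $x_-=x_++O(\eta)$. Inside the cone this means $x_-=O(\eta)$, a contradiction.

The cone is open and contains the direction of the curve $U'=Ue^{is\Pi_-}$. It therefore fills a positive fraction of every sufficiently small ball around $U(n)$ in $\mathcal U(N)$. So $\mathcal F_n$ has no Lebesgue density point, and has measure zero. The flow is a diffeomorphism and there are countably many $n$, which completes the proof of Theorem \ref{t4}.

\section{Conclusions}

When the frequencies and the coupling are simultaneously diagonal, the error of the Ott-Antonsen ansatz in the unitary Kuramoto model is bounded by a constant of motion. Random initial conditions make this constant $O(N^{-1/2}\log N)$ in all three symmetry classes. The reduction therefore holds for arbitrary frequencies and for all times, whether or not the system synchronizes. The same is true for an arbitrary coupling matrix when the frequencies are identical.

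The estimate says that the centroid solves the reduced equations up to a uniformly small forcing. It does not say that the centroid follows one exact reduced solution forever. Combined with a stability analysis, it gave the Lorentzian transition and the convergence to the polar factor of the coupling.

Two questions remain open. For general noncommuting $\Omega$ and $K$ our bound is useful only for $\Lambda t\ll N/\log N$, and we do not know whether the reduction fails afterwards. Also, Theorem \ref{t4} requires $N$ to be large, and we have not shown that the banded state attracts almost every initial condition for every $N$.

\begin{thebibliography}{99}
\bibitem{kuramoto} Y. Kuramoto, in \emph{International Symposium on Mathematical Problems in Theoretical Physics} (Springer, Berlin, 1975), p.~420.
\bibitem{ott} E. Ott and T. M. Antonsen, Chaos \textbf{18}, 037113 (2008).
\bibitem{watanabe} S. Watanabe and S. H. Strogatz, Physica D \textbf{74}, 197 (1994).
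\bibitem{pikovsky} A. Pikovsky and M. Rosenblum, Phys. Rev. Lett. \textbf{101}, 264103 (2008).
\bibitem{marvel} S. A. Marvel, R. E. Mirollo, and S. H. Strogatz, Chaos \textbf{19}, 043104 (2009).
\bibitem{lohe} M. A. Lohe, J. Math. Phys. \textbf{60}, 072701 (2019).
\bibitem{olshanetsky} M. Olshanetsky, arXiv:2411.06829.
\bibitem{dietert} H. Dietert and B. Fernandez, arXiv:1801.01309.
\bibitem{engelbrecht} J. R. Engelbrecht and R. Mirollo, arXiv:2002.07827.
\bibitem{kuehn} C. Kuehn and G. Landi, arXiv:2608.24453.
\bibitem{chen} S. Chen, Z. Lin, and E. Parmaksiz, arXiv:2611.15015.
\bibitem{novaes} M. Novaes and M. A. M. de Aguiar, \emph{Kuramoto variables as eigenvalues of unitary matrices}, arXiv:2408.04035.
\bibitem{hua} L. K. Hua, \emph{Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains} (American Mathematical Society, 1963).
\bibitem{clerc} J.-L. Clerc and B. {\O}rsted, Asian J. Math. \textbf{7}, 269 (2003).
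\bibitem{jekel} D. Jekel and S. Kunnawalkam Elayavalli, arXiv:2404.17114.
\bibitem{bourgade} P. Bourgade, C. P. Hughes, A. Nikeghbali, and M. Yor, Duke Math. J. \textbf{145}, 45 (2008).
\bibitem{keating} J. P. Keating and N. C. Snaith, Commun. Math. Phys. \textbf{214}, 57 (2000).
\bibitem{warren} H. E. Warren, Trans. Amer. Math. Soc. \textbf{133}, 167 (1968); R. Pollack and M.-F. Roy, C. R. Acad. Sci. Paris \textbf{316}, 573 (1993).
\bibitem{trefethen} L. N. Trefethen, \emph{Approximation Theory and Approximation Practice} (SIAM, 2013), Chap.~8.
\bibitem{meckes2} E. S. Meckes and M. W. Meckes, arXiv:1612.08100.
\bibitem{meckes1} E. Meckes, \emph{Linear functions on the classical matrix groups}, arXiv:math/0509441.
\bibitem{benzi} M. Benzi and G. H. Golub, BIT \textbf{39}, 417 (1999).
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1966), Chap.~II.
\end{thebibliography}

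\end{document}
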